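\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Main theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cut}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\IN}{in}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\adeg}{adeg}
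\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Sharp bounds for the arithmetic degree of generic initial modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caviglia and De Stefani proved that a graded module $M=F/U$ over a polynomial ring is sequentially Cohen-Macaulay exactly when $\adeg(F/\gin_{revlex}(U))-\adeg(M)$ vanishes. We find the optimal lower bound for this difference in terms of depth, type and Serre's condition, and we determine all the values that the two arithmetic degrees can take, dimension by dimension. For generalized Cohen-Macaulay modules of fixed depth at least two, we show that the least possible difference grows quadratically with the dimension.
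\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an infinite field, and let $S=k[x_1,\ldots,x_n]$ be standard graded. Modules are assumed to be finitely generated and graded. We write $\delta_r(M)$ for the largest submodule of $M$ of dimension at most $r$. Following Stanley \cite{Stanley} and Schenzel \cite{Schenzel}, $M$ is sequentially Cohen-Macaulay if every non-zero quotient $\delta_r(M)/\delta_{r-1}(M)$ is Cohen-Macaulay; see \cite{Survey} for a survey.

This property can be read from generic initial modules. Write $M=F/U$ with $F$ graded free, and let $\gin(U)$ be the generic initial module for the revlex order. Herzog and Sbarra \cite{HS} showed that $M$ is sequentially Cohen-Macaulay if and only if the local cohomology modules of $M$ and of $F/\gin(U)$ have the same Hilbert functions. Sbarra and Strazzanti \cite{SS} gave a version for the cohomological indices above a given one.

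A single number is in fact enough. Let $\e_r(-)$ be the multiplicity in dimension $r$, which is zero on modules of smaller dimension. The arithmetic degree of Bayer and Mumford \cite{BM} is $\adeg(M)=\sum_r\adeg_r(M)$, where $\adeg_r(M)=\e_r(\Ext^{n-r}_S(M,S))=\e_r(\delta_r(M))$. We set
\[
g_r(M)=\adeg_r(F/\gin(U)),\qquad \gamma_r(M)=g_r(M)-\adeg_r(M),\qquad \gamma(M)=\sum_{r=0}^n\gamma_r(M).
\]
These integers are non-negative and depend only on $M$. The next result was conjectured by Lu and Yu \cite{LY}.

\begin{theorem}[Caviglia and De Stefani \cite{CD}]\label{CD}
The module $M$ is sequentially Cohen-Macaulay if and only if $\gamma(M)=0$.
\end{theorem}

By the work of Nagel and R\"omer \cite{NR}, $\adeg(F/\gin(U))$ is the smallest extended degree of $M$, and it is given by an explicit formula when $M$ is Buchsbaum. For an arbitrary module which is not sequentially Cohen-Macaulay, Theorem \ref{CD} says that $\gamma(M)\geq1$. Our goal is to find out how large $\gamma(M)$ has to be.

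Let $K^i(M)$ be the graded Matlis dual of $H^i_\m(M)$, where $\m=(x_1,\ldots,x_n)$. Up to a shift it is $\Ext^{n-i}_S(M,S)$. If $t=\depth(M)$, then $\type(M)$ is the minimal number of generators of $K^t(M)$, that is, the last Betti number of $M$. The zero module has depth $\infty$ and dimension $-\infty$.

\begin{definition}
Let $\ell\geq1$. A module $N$ satisfies $(S_\ell)$ if $\dim K^i(N)\leq i-\ell$ for all $i<\dim(N)$. A module $M$ is sequentially $(S_\ell)$ if all the quotients $\delta_r(M)/\delta_{r-1}(M)$ satisfy $(S_\ell)$ (compare \cite{HTYZ}).
\end{definition}

By local duality, $(S_\ell)$ is Serre's condition together with equidimensionality. In particular $(S_1)$ means unmixed, and \emph{every} module is sequentially $(S_1)$.

\begin{theorema}
Let $\ell\geq1$.
\begin{enumerate}
\item Let $M$ be sequentially $(S_\ell)$, and let $t_r=\depth(M/\delta_r(M))$. Then
\[
\begin{array}{ll}
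\gamma_r(M)=0&\text{if }t_r>r,\\
\gamma_r(M)\geq\type(M/\delta_r(M))&\text{if }t_r=r,\\
\gamma_r(M)\geq\ell&\text{if }t_r<r.
\end{array}
\]
\item If $M$ satisfies $(S_\ell)$ and has dimension $d$ and depth $t<d$, then
\[
\gamma(M)\geq\type(M)+\ell\,(d-t-1).
\]
Equality is attained for all $\ell\leq t<d\leq n$ and every value of the type. If $k$ is algebraically closed of characteristic zero and $n\geq d+2$, it is attained by $S/I$ with $I$ prime.
\item Let $a_0,\ldots,a_n$ and $b_0,\ldots,b_n$ be non-negative integers, and put $a_{n+1}=b_{n+1}=0$. There is a sequentially $(S_\ell)$ module $M$ with $\adeg_r(M)=a_r$ and $\gamma_r(M)=b_r$ for all $r$ if and only if
\[
r\geq\ell\quad\text{and}\quad\max\{a_{r+1},b_{r+1}\}\geq\ell\qquad\text{whenever }b_r>0.
\]
\end{enumerate}
\end{theorema}

A module is sequentially Cohen-Macaulay precisely when $t_r>r$ for all $r$, so Theorem \ref{CD} follows from the case $\ell=1$ of (1). The lower bounds also hold in filter regular coordinates, as in \cite{CD}, and for generic initial modules with respect to any monomial order (Remark \ref{other orders}). To prove them we realize $\gamma_r(M)$ as the rank of a syzygy module, and apply the theorem of Evans and Griffith \cite{EG}.

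More is true when the non-Cohen-Macaulay locus is small. Recall that $M$ is generalized Cohen-Macaulay if $K^i(M)$ has finite length for all $i<\dim(M)$.

\begin{theorem}\label{gCM}
Let $2\leq t<d\leq n$. Every generalized Cohen-Macaulay module $M$ of dimension $d$ and depth $t$ satisfies
\[
\gamma(M)\geq1+\frac12\left[\binom d2-\binom{t+1}2\right],
\]
and there is such a module with $\gamma(M)=1+\binom{d-1}2-\binom t2$.
\end{theorem}

This is proved in Section \ref{section small}, for loci of any dimension. The key step is a splitting criterion for vector bundles of arbitrary rank on projective space, which extends a theorem of Ran \cite{Ran} in rank two. Unlike the Main theorem, Theorem \ref{gCM} determines the optimal bound only up to a factor of two. Its sharp version for a single $\gamma_r$ is equivalent to the open problem of finding the least rank of a non-split bundle on $\PP^{r-1}$ (Remark \ref{open}).

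\section{Preliminaries and main result}\label{section main}

We denote length by $\lambda(-)$, and the minimal number of generators after localizing at $\p$ by $\mu_\p(-)$. The revlex order on $F$ compares degrees first, then monomials of $S$ reverse lexicographically, and then basis elements. Given a basis $\y=y_1,\ldots,y_n$ of $S_1$, we let $A_r=k[y_1,\ldots,y_r]$. The modules $K^i$, their dimensions, and depth can be computed over any polynomial subring generated by linear forms over which the module is finite.

\begin{remark}\label{quotient}
If $M$ is sequentially $(S_\ell)$, then $\dim K^i(M/\delta_r(M))\leq i-\ell$ for all $i\leq r$. This is because $M/\delta_r(M)$ is filtered by $(S_\ell)$ modules of dimension greater than $r$.
\end{remark}

The syzygy theorem \cite{EG} states that a non-free $\ell$-th syzygy over a regular local ring containing a field has rank at least $\ell$. We use it in the following form.

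\begin{lemma}\label{syzygy}
Let $E$ be an $A_r$-module with $\depth(E)<r$ and $\dim K^i(E)\leq i-\ell$ for all $i<r$. Then $\rank(E)\geq\ell$.
\end{lemma}
\begin{proof}
By local duality, $\depth(E_\p)\geq\min\{\ell,\hgt\p\}$ for every prime $\p$ of $A_r$. Hence $E$ is an $\ell$-th syzygy, and it is not free.
\end{proof}

The following decompositions go back to Rees \cite{Rees}; see also \cite{BG}, and \cite{Seiler} for their relation with initial modules.

\begin{definition}
A Rees decomposition of $M$ with respect to $\y$ consists of finite dimensional graded subspaces $W_0,\ldots,W_n$ of $M$ such that $\bigoplus_rA_r\otimes_kW_r\to M$ is bijective. It is descending if no degree occurring in $W_j$ exceeds a degree occurring in $W_i$, whenever $j>i$.
\end{definition}

Rees decompositions of a submodule and of the corresponding quotient combine to give one of $M$, by lifting the subspaces of the quotient. Given a Rees decomposition, let $L_r=A_rW_r$ and $T_r=M/\bigoplus_{j>r}L_j$. Then $T_n=M$, each $T_{r-1}$ is an $A_r$-module, and we have exact sequences of $A_r$-modules
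\begin{equation}\label{tower}
0\to L_r\to T_r\to T_{r-1}\to0
\end{equation}
with $L_r$ free. By induction, $T_r$ is finitely generated over $A_r$, of rank $\dim_kW_r$.

A monomial submodule $V\subseteq F$ is of Borel type if every associated prime of $F/V$ has the form $(x_1,\ldots,x_j)$. In this case $F/V$ is sequentially Cohen-Macaulay, and generic initial modules are of Borel type (see \cite{HPV} and \cite[Section 3]{NR}).

Write $\overline N=N/H^0_\m(N)$, and define
\[
M\cut0=M,\qquad M\cut r=\overline{M\cut{r-1}}\big/y_r\overline{M\cut{r-1}}.
\]
Then $\overline{M\cut r}=\overline{M/(y_1,\ldots,y_r)M}$. The sequence $\y$ is filter regular for $M$ if $y_{r+1}$ is regular on $\overline{M\cut r}$ for all $r<n$, and this holds for general $\y$. The next lemma is standard, but we include the argument.

\begin{lemma}\label{gin}
Let $M=F/U$.
\begin{enumerate}
\item If $V=\IN_<(U)$ is of Borel type for some monomial order $<$, then $M$ has a Rees decomposition with $\dim_kW_r=\adeg_r(F/V)$ for all $r$. For general $\y$, it has one with respect to $\y$ such that $\dim_kW_r=g_r(M)$ for all $r$.
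\item For general $\y$ we have $g_r(M)=\lambda(H^0_\m(M\cut r))$. In particular, $g_r$ does not depend on the presentation, and it is additive on direct sums.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y_i=x_{n+1-i}$, $G=F/V$ and $C_r=\delta_r(G)/\delta_{r-1}(G)$. If $C_r\neq0$, it is a multigraded Cohen-Macaulay module whose only associated prime is $(y_{r+1},\ldots,y_n)$. So it is free over $A_r$, with a basis of $\adeg_r(G)$ monomials. These bases give a Rees decomposition of $G$. The monomials outside $V$ are also a $k$-basis of $M$, so the same monomials give a Rees decomposition of $M$. This proves (1).

For (2), take general coordinates and $V=\IN_{revlex}(U)=\gin(U)$. The sequence $y_1,\ldots,y_{r+1}$ is regular on $C_j$ for $j>r$, hence on $G/\delta_r(G)$. By induction on $r$, it follows that $\y$ is filter regular for $G$, that $G\cut r=(G/\delta_{r-1}(G))\otimes S/(y_1,\ldots,y_r)$, and that
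\[
H^0_\m(G\cut r)=C_r/(y_1,\ldots,y_r)C_r.
\]
This module has length $g_r(M)$. On submodules containing $(y_1,\ldots,y_r)F$, taking revlex initial modules commutes with adding $y_{r+1}F$ and with saturating by $y_{r+1}$ \cite[15.7]{Eisenbud}. Therefore $M\cut r$ and $G\cut r$ have the same Hilbert function, and so do $\overline{M\cut r}$ and $\overline{G\cut r}$.
\end{proof}

\begin{lemma}\label{minimal}
Every Rees decomposition of $M$ satisfies $g_r(M)\leq\dim_kW_r$ for all $r$. Equality holds for all $r$ if the decomposition is descending.
\end{lemma}
\begin{proof}
Fix the subspaces $W_r$. In each degree, the bijectivity of $\bigoplus A_r\otimes W_r\to M$ is a non-empty open condition on $\y$. We may replace $k$ by an uncountable algebraically closed extension. Then countably many non-empty open sets have a common point, so we may assume that $\y$ is general as in Lemma \ref{gin}.

We show by induction on $j$, and then on $i$, that for $0\leq i<j$ the element $y_{i+1}$ is regular on $\overline{T_j\cut i}$ and there is an exact sequence
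\begin{equation}\label{cut}
0\to L_j/(y_1,\ldots,y_i)L_j\to T_j\cut i\to T_{j-1}\cut i\to0.
\end{equation}
For $i=0$ the sequence is \eqref{tower}. Suppose that we have it for some $i\leq j-2$. Its first term has depth at least two, so
\begin{equation}\label{H0}
H^0_\m(T_j\cut i)\cong H^0_\m(T_{j-1}\cut i),
\end{equation}
and the sequence stays exact after dividing out these two modules. Now $y_{i+1}$ is regular on the outer terms, hence on the middle one, and reducing modulo $y_{i+1}$ gives \eqref{cut} for $i+1$. Finally, $\overline{T_j\cut{j-1}}$ is a torsion-free $k[y_j]$-module, which completes the induction.

By \eqref{cut}, the last module has rank $\dim_kW_j$, so $\lambda(T_j\cut j)=\dim_kW_j$. This equality is clear for $j=0$, and for $j=n$ it gives $g_n(M)=\dim_kW_n$. If $r<n$, then by \eqref{H0} the number $g_r(M)$ is the length of the torsion of the middle term in
\[
0\to k[y_{r+1}]\otimes W_{r+1}\to T_{r+1}\cut r\to T_r\cut r\to0.
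\]
This torsion embeds in $T_r\cut r$, which proves the inequality. A graded extension of $(k[y]/(y^m))(-a)$ by $k[y](-c)$ splits when $c\leq a$. So for a descending decomposition the sequence splits, and equality holds.
\end{proof}

We can now interpret $\gamma_r(M)$ as a rank.

\begin{lemma}\label{rank}
Let $N=M/\delta_r(M)$. There is an $A_r$-module $E_r$ of rank $\gamma_r(M)$ such that $K^i(E_r)\cong K^i(N)$ for $i<r$, and $K^r(E_r)$ surjects onto $K^r(N)$. If $r<n$, there is also an exact sequence of $A_{r+1}$-modules
\[
0\to L_{r+1}\to E_{r+1}\to E_r\to0,
\]
where $L_{r+1}$ is free of rank $g_{r+1}(M)$ and $K^i(E_{r+1})\cong K^i(N)$ for $i\leq r$.
\end{lemma}
\begin{proof}
Take a Rees decomposition with $\dim_kW_j=g_j(M)$, and let $D=\delta_r(M)$. For $j>r$, the free $A_j$-module $L_j$ has no non-zero submodule of dimension at most $r$. By descending induction and \eqref{tower}, $D$ embeds in $T_j$ for all $j\geq r$, and it meets $L_j$ trivially for $j>r$. Setting $E_j=T_j/D$, we get $E_n=N$ and exact sequences $0\to L_j\to E_j\to E_{j-1}\to0$ for $j>r$. The map $H^i_\m(E_j)\to H^i_\m(E_{j-1})$ is bijective for $i\leq j-2$ and injective for $i=j-1$. This gives the statements on $K^i$. Moreover, $\rank_{A_r}(E_r)=g_r(M)-\e_r(D)=\gamma_r(M)$.
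\end{proof}

To show that our bounds are sharp we build the sequences \eqref{tower} from the bottom up. The variable $y_{r+1}$ will act on $T_r$ through a nilpotent endomorphism, chosen so that $K^r(T_r)$ needs few generators locally. Nilpotent endomorphisms play a similar role in Mohan Kumar's construction of vector bundles \cite{Kumar}. The way we choose general elements comes from basic element theory, as in Bruns's construction of syzygies of small rank \cite{Bruns}.

\begin{proposition}\label{construction}
Let $1\leq t<d\leq n$. Let $c_t,\ldots,c_{d-1}$ be integers with $1\leq c_r\leq r$ and $c_{r+1}\leq c_r+1$, and let $w_t,\ldots,w_d$ be positive integers with $w_{r+1}\geq c_r$. Then there is an unmixed module $N$ of dimension $d$, depth $t$, type $w_t$ and multiplicity $w_d$ such that
\[
\gamma_r(N)=w_r\quad\text{and}\quad\dim K^r(N)\leq r-c_r\qquad\text{for }t\leq r<d,
\]
and $\gamma_r(N)=0$ for all other $r$.
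\end{proposition}
\begin{proof}
All primes in this proof are homogeneous. We use two facts about a module $C$ over a polynomial ring. First, for $v\gg0$ the component $C_v$ generates $C$ at every prime other than the irrelevant one. Second, suppose that $\mu_\q(C)\leq\max\{0,\hgt\q+u\}$ for all primes of height at most $h$. Then only finitely many of these primes satisfy $\mu_\q(C)=\hgt\q+u>0$, because each of them is minimal over a Fitting ideal of $C$.

For $r=t,\ldots,d$ we construct an $A_r$-module $T_r$ with the following properties.
\begin{enumerate}[(i)]
\item It has a descending Rees decomposition with $W_j=0$ for $j<t$ and $\dim_kW_j=w_j$ for $t\leq j\leq r$.
\item $K^i(T_r)=0$ for $i<t$, and $\dim K^i(T_r)\leq i-c_i$ for $t\leq i<r$.
\item If $r<d$, it has a nilpotent endomorphism $\theta$ of degree one such that, for all primes $\p$ with $\hgt\p<c_r$, the module $(T_r)_\p$ is free and $\mu_\p(\coker\theta)\leq\hgt\p+1$.
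\end{enumerate}
Let $T_t=A_t^{w_t}$, and let $\theta$ be the matrix with general linear forms on the superdiagonal and zeros elsewhere. A prime of height $h<t$ contains at most $h$ of these forms, so (iii) holds.

Suppose that $T=T_r$ has been constructed, with $r<d$. Put $B=A_{r+1}$, $c=c_r$ and $w=w_{r+1}$, and make $T$ a $B$-module by letting $y_{r+1}$ act as $\theta$. Up to a shift, $\omega_0=\Ext^1_B(T,B)$ is $\Hom_{A_r}(T,A_r)$, on which $y_{r+1}$ acts as the transpose of $\theta$. A prime $\q$ in the support of $T$ has the form $(\p,y_{r+1})$ with $\p\subseteq A_r$. So (iii) shows that, whenever $\hgt\q\leq c$, the $B_\q$-module $T_\q$ has projective dimension at most one and $\mu_\q(\omega_0)\leq\hgt\q$. None of these primes is irrelevant, since $c\leq r$.

Starting from $P_0=T$, for $j=1,\ldots,w$ we form an extension
\[
0\to B(v_j)\xrightarrow{\ \iota\ }P_j\xrightarrow{\ \pi\ }P_{j-1}\to0
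\]
whose class $\eta_j$ is a general element of degree $v_j\gg0$ in $\omega_{j-1}=\Ext^1_B(P_{j-1},B)$. Then $\omega_j=\omega_{j-1}/B\eta_j$, and $\Ext^i_B(P_j,B)\cong\Ext^i_B(T,B)$ for $i\geq2$. We have
\begin{equation}\label{basic}
\mu_\q(\omega_j)\leq\max\{0,\hgt\q-j\}\qquad\text{if }\hgt\q\leq c.
\end{equation}
Indeed, by induction it suffices that $\eta_j$ be a minimal generator at the finitely many such primes with $\mu_\q(\omega_{j-1})=\hgt\q-j+1>0$, and a general element has this property. It follows that $P_j$ is free of rank $j$ at all primes of height at most $\min\{j,c\}$.

\begin{claim*}
For $j\geq1$, the module $P_j$ has a nilpotent endomorphism $\theta_j$ of degree one which factors through a graded free module and satisfies $\mu_\q(\coker\theta_j)\leq\hgt\q+1$ whenever $\hgt\q\leq\min\{j,c\}$.
\end{claim*}
\noindent{\it Proof of the Claim.} Take $\theta_1=0$, and let $j\geq2$. Since $\theta_{j-1}$ factors through a free module, it lifts to a map $\psi_0\colon P_{j-1}\to P_j$ which factors through the same free module. Let $\phi\colon P_{j-1}\to B(v_j)$ be a general map of degree one, and set
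\[
\psi=\psi_0+\iota\phi,\qquad\theta_j=\psi\pi.
\]
Then $\theta_j$ factors through a free module. It is nilpotent because $\pi\psi=\theta_{j-1}$.

Let $\q$ have height $h\leq\min\{j,c\}$. If $h\geq j-1$ the bound holds, because $(P_j)_\q$ is free of rank $j$. Otherwise both $P_{j-1}$ and $P_j$ are free at $\q$. Writing $(\q)$ for the maps induced over the residue field, we have
\[
\mu_\q(\coker\theta_j)=1+\dim\ker\psi(\q)\qquad\text{and}\qquad\ker\psi(\q)\subseteq\ker\theta_{j-1}(\q).
\]
So we only need the inclusion to be strict at the finitely many primes where $\dim\ker\theta_{j-1}(\q)=h+1$. At each of them fix $0\neq u\in\ker\theta_{j-1}(\q)$. As $v_j\gg0$, the degree $v_j+1$ component of $\Hom_B(P_{j-1},B)$ generates this module at $\q$, and so some $\phi$ has $\phi(\q)(u)\neq0$. Since $\iota(\q)$ is injective, the maps $\phi$ with $\psi(\q)(u)=0$ lie in a proper affine subspace. A general $\phi$ avoids these finitely many subspaces, which proves the Claim.

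\smallskip
Let $T_{r+1}=P_w$. The kernel of $P_w\to T$ is free, with a basis in the degrees $-v_j\ll0$, and this gives (i). We have $K^i(P_w)\cong K^i(T)$ for $i<r$. Since $w\geq c$, \eqref{basic} shows that $\omega_w$, which is $K^r(P_w)$ up to a shift, has dimension at most $r-c$. This gives (ii). Property (iii) follows from the Claim, because $c_{r+1}-1\leq c=\min\{w,c\}$.

Finally, let $N=T_d$, with $y_{d+1},\ldots,y_n$ acting as zero. By (i) and (ii), it is unmixed of dimension $d$ and multiplicity $w_d$. Lemma \ref{minimal} gives the values of $\gamma_r(N)$. The module $K^t(N)\cong K^t(T_{t+1})$ is a quotient of a shift of $A_t^{w_t}$ by elements of large degree. It is therefore generated by its lowest component, which has dimension $w_t$. So $N$ has depth $t$ and type $w_t$.
\end{proof}

We pass from modules to prime ideals with a Bourbaki sequence, in the manner of \cite{EG2}.

\begin{proposition}\label{primes}
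Let $k$ be algebraically closed of characteristic zero, and let $N$ be an unmixed module of dimension $d\leq n-2$ which is not Cohen-Macaulay. Assume that $N$ is annihilated by $n-d-2$ independent linear forms. Then there is a homogeneous prime $I$ with $\dim(S/I)=d$, with $K^i(S/I)\cong K^i(N)$ up to a shift for $i<d$, and with $\gamma_r(S/I)=\gamma_r(N)$ for all $r$.
\end{proposition}
\begin{proof}
By Lemma \ref{gin}(2) we may assume that $n=d+2$. Let $M$ be any module, $\y$ general, $r\geq1$, and $S'=S/(y_1,\ldots,y_{r-1})$. By the same lemma, $g_r(M)$ is the length of the kernel of $y_r$ on $H^1_\m(M\otimes S')$. If $P_\bullet$ is a free resolution of $M$, then the higher homology of $P_\bullet\otimes S'$ has finite length. So local duality over $S'$ identifies the Matlis dual of $H^1_\m(M\otimes S')$ with a shift of $\Ext^{n-r}_S(M,S')$. Consequently, for $1\leq r\leq n-3=d-1$, both $g_r(M)$ and $K^r(M)$ are determined by a second syzygy of $M$, up to shifts and free summands. The same is true for $r=0$, where $g_0(M)=\lambda(K^0(M))$.

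Let $Z$ be a second syzygy of $N$. Dualizing a free cover of $Z^*$, we obtain $0\to Z\to P\to Z'\to0$ with $P$ free and $\Ext^1_S(Z',S)=0$. For $i\geq2$, the module $\Ext^i_S(Z',S)\cong\Ext^{i+1}_S(N,S)$ has codimension at least $i+2$. Thus $Z'$ is reflexive and free in codimension three. It is not free, so its rank $\rho$ is at least two. Fix a linear subspace $\Pi\cong\PP^3$ of $\PP^{d+1}$ along which the sheaf $\widetilde{Z'}$ is locally free.

Choose $\rho-1$ general elements of $Z'$ of degree $q\gg0$. By Kleiman's transversality theorem \cite{Kleiman}, their degeneracy scheme $C$ on $\Pi$ is a smooth curve, or empty. In particular, they give an exact sequence
\[
0\to S(-q)^{\rho-1}\to Z'\to J\to0
\]
where $J$ is free in codimension one. By the depth lemma $J$ is torsion-free. Hence $J\cong I(m)$ for an ideal $I$ of height at least two, with $m=c_1(\widetilde{Z'})+(\rho-1)q$. The direct sum of $Z$ and a free module is a first syzygy of $J$. Therefore $K^r(S/I)\cong K^r(N)$ up to a shift, and $g_r(S/I)=g_r(N)$, for $r<d$. In particular $I$ is a proper unmixed ideal of height two, and $\gamma_r(S/I)=\gamma_r(N)$ for all $r$.

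It remains to see that $I$ is prime. Let $X$ be the scheme defined by $I$. By the Hilbert-Burch theorem, $X\cap\Pi=C$ as schemes, and the sequence $0\to\cO_\Pi(-q)^{\rho-1}\to\widetilde{Z'}|_\Pi\to\mathcal I_C(m)\to0$ is exact. As $m\gg0$, we get $H^1(\mathcal I_C)=0$, so $C$ is connected and hence irreducible. Every component of $X$ meets $\Pi$ in positive dimension, and so contains $C$. On the other hand, $X$ is smooth along $C$, because $C$ is a smooth linear section of the expected dimension. Thus $X$ is irreducible and generically reduced, and the unmixed ideal $I$ is prime.
\end{proof}

\begin{proof}[Proof of the Main theorem]
(1) Let $N=M/\delta_r(M)$, and let $E_r$ be as in Lemma \ref{rank}. If $t_r<r$, then $E_r$ satisfies the assumptions of Lemma \ref{syzygy} by Remark \ref{quotient}, and so $\gamma_r(M)\geq\ell$. If $t_r=r$, then $E_r$ is free over $A_r$. Hence $K^r(E_r)$ is free of rank $\gamma_r(M)$. It surjects onto $K^r(N)$, so $\gamma_r(M)\geq\type(N)$.

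Let $t_r>r$, and take $\y$ general. By Lemma \ref{gin} we have $g_r(N)=0$, and $N$ has a Rees decomposition with $W_r=0$. Comparing Hilbert series, any Rees decomposition of $\delta_r(M)$ has $\dim_kW_r=\e_r(\delta_r(M))=\adeg_r(M)$. Combining the two and using Lemma \ref{minimal}, we obtain $g_r(M)\leq\adeg_r(M)$. Since $\gamma_r(M)$ is a rank, it is zero.

(2) Here $\delta_r(M)=0$ for $r<d$, and the bound follows by summing (1) over $r=t,\ldots,d-1$. For equality, apply Proposition \ref{construction} with $c_r=w_{r+1}=\ell$ for all $r$, and with $w_t$ the required type. The resulting module is annihilated by $n-d$ independent linear forms, so Proposition \ref{primes} gives the prime ideal.

(3) Let $M$ be sequentially $(S_\ell)$ with $b_r=\gamma_r(M)>0$. By (1) we have $t_r\leq r$, so $r<n$ and $K^i(M/\delta_r(M))\neq0$ for some $i\leq r$. Remark \ref{quotient} gives $r\geq i\geq\ell$. Consider the exact sequence
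\[
0\to\delta_{r+1}(M)/\delta_r(M)\to M/\delta_r(M)\to M/\delta_{r+1}(M)\to0.
\]
One of the outer terms has depth at most $r$. If it is the last one, then $b_{r+1}\geq\ell$ by (1). If it is the first one, Lemma \ref{syzygy} over a Noether normalization by linear forms shows that its multiplicity $a_{r+1}$ is at least $\ell$.

Conversely, assume the numerical condition. Cut the set $\{r\mid b_r>0\}$ into intervals, ending an interval at $r$ exactly when $a_{r+1}\geq\ell$. This is possible because otherwise $b_{r+1}\geq\ell$. Each interval $\{t,\ldots,d-1\}$ satisfies $\ell\leq t<d\leq n$ and $b_{t+1},\ldots,b_{d-1},a_d\geq\ell$. Proposition \ref{construction}, with all $c_r=\ell$ and $(w_t,\ldots,w_d)=(b_t,\ldots,b_{d-1},a_d)$, gives an $(S_\ell)$ module $N_d$ of dimension $d$. For each $d$ which does not arise in this way, let $N_d=(S/(y_{d+1},\ldots,y_n))^{a_d}$. Then $M=\bigoplus_dN_d$ is sequentially $(S_\ell)$, and by additivity it has the required invariants.
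\end{proof}

\begin{remark}\label{other orders}
By Lemmas \ref{gin} and \ref{minimal}, $\adeg_r(F/V)\geq g_r(M)$ for every initial module $V$ of $U$ which is of Borel type. So all the lower bounds of this note hold with $V$ in place of $\gin(U)$. This applies to generic initial modules for any monomial order. It also applies to $\IN_{revlex}(U)$ when $x_n,\ldots,x_1$ is filter regular for $M$, which is the setting of \cite[Theorem 2.6]{CD}, since this module is then known to be of Borel type (see \cite{Seiler}). Likewise, by \cite{NR}, every lower bound for $\gamma(M)$ is a lower bound for $\operatorname{Deg}(M)-\adeg(M)$, for any extended degree $\operatorname{Deg}$.
\end{remark}

\section{Modules with small non-Cohen-Macaulay locus}\label{section small}

We say that a sheaf on projective space splits if it is a direct sum of line bundles, and we identify Chern classes with integers. In rank two, the next result is essentially Ran's theorem \cite{Ran} that a subcanonical codimension two subvariety of $\PP^r$ lying on a hypersurface of degree at most $r-2$ is a complete intersection. From there we take the idea of studying the lines through a fixed point by means of Chern classes.

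\begin{theorem}\label{splitting}
Let $k$ be algebraically closed, and let $\varphi\colon\cE\to\cL$ be an injective map of sheaves between vector bundles of rank $\rho$ on $\PP^r$. Assume that $\cL$ splits, and let $\kappa=c_1(\cL)-c_1(\cE)$. If $\rho+\kappa\leq r$, then $\cE$ splits.
\end{theorem}

The example $\Omega_{\PP^r}(1)\subseteq\cO^r$, with $r\geq2$ and $\kappa=1$, shows that the bound is sharp.

\begin{proof}
We may assume that $\rho,\kappa\geq1$, so that $r\geq2$. Choose coordinates $y_1,\ldots,y_r,y$ such that $\det\varphi$ does not vanish at the point $p=\{y_1=\cdots=y_r=0\}$. For $x\in\PP^{r-1}$, let $\Lambda_x$ be the corresponding line through $p$. Projection from $p$ is finite on the support of $\coker\varphi$. Let $\cV$ be the direct image of $\coker\varphi$ on $\PP^{r-1}$. Its fiber $\cV_x$ is the cokernel of the injective map $\varphi|_{\Lambda_x}$, which has length $\kappa$. So $\cV$ is a vector bundle of rank $\kappa$. An element of degree $a$ of the free module $L=\bigoplus_aH^0(\cL(a))$ gives a section of $\cV(a)$.

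Call a homogeneous basis $u_1,\ldots,u_\rho$ of $L$, together with integers $m_i\geq0$, admissible if the elements $y^ju_i$ with $0\leq j<m_i$ are linearly independent in every fiber of $\cV$. They then span a split subbundle $\cW\subseteq\cV$ of rank $\sum m_i$. Put $f_i=y^{m_i}u_i$.

Suppose that a $k$-linear combination $f=\sum\alpha_if_i$ of elements $f_i$ of the same degree $a$ vanishes nowhere in $(\cV/\cW)(a)$. Among the indices with $\alpha_i\neq0$, choose $i_0$ with $m_{i_0}$ minimal. Replace $u_{i_0}$ by $\sum\alpha_iy^{m_i-m_{i_0}}u_i$, and $m_{i_0}$ by $m_{i_0}+1$. This enlarges the $k$-span of the $y^ju_i$ exactly by $f$, so the new data are admissible. The new $f_{i_0}$ is $yf$, and the other $f_i$ are unchanged. We call this a move in degree $a$.

Start with all $m_i=0$. For increasing values of $a$, make moves in degree $a$ for as long as possible. At most $\kappa$ moves are made in total. Let $a_1,\ldots,a_\rho$ be the final degrees of $f_1,\ldots,f_\rho$.

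\begin{claim*}
We have $\chi(z):=\sum_jc_{\rho-j}(\cE)z^j=\prod_i(z-a_i)$.
\end{claim*}
\noindent{\it Proof of the Claim.} Let $a$ occur $\nu\geq1$ times among the $a_i$. We show that it is a root of $\chi$ of multiplicity at least $\nu$. Consider the data at the moment when no further move in degree $a$ is possible. Exactly $\nu$ of the $f_i$ have degree $a$, since later moves do not change them. Every element $f$ of their span vanishes somewhere in $(\cV/\cW)(a)$, and all the generators $y^ju_i$ of $\cW$ have degree at most $a$.

Let $\PP\cong\PP^{\nu-1}$ parametrize these elements $f\neq0$ up to scalars. The set of pairs $(x,[f])\in\PP^{r-1}\times\PP$ such that $f(x)\in\cW_x$ is the zero locus of a section of a bundle of rank at most $\kappa$, and it surjects onto $\PP$. Choose an irreducible component $Z$ which dominates $\PP$. It has codimension at most $\kappa$. Let $Y\to Z$ be the family of the lines $\Lambda_x$.

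For $(x,[f])\in Z$, choose a representative of $x$. It gives a linear coordinate $y_0$ on $\Lambda_x$ vanishing at $p$, and a unique expression $f=\sum_i\sum_{j<m_i}\beta_{ij}y^ju_i$ in $\cV_x$. Then
\[
\sigma=f-\sum_i\sum_{j<m_i}\beta_{ij}\,y_0^{\,a-j-\deg u_i}\,y^ju_i
\]
is a section of $\cL(a)|_{\Lambda_x}$, because the exponents are non-negative, and it lies in $\cE(a)|_{\Lambda_x}$. It does not depend on the representative of $x$, and it is linear in $f$. As $\cW$ is a subbundle, it varies algebraically. We thus get a section $\sigma$ of the pullback of $\cE(a)\boxtimes\cO_\PP(1)$ to $Y$.

This section vanishes nowhere. If $f=\sum\alpha_if_i$ and $\alpha_i\neq0$, then the coefficient of $u_i$ in $\sigma$ is congruent to $\alpha_iy^{m_i}$ modulo $y_0$, so $\sigma(p)\neq0$. Suppose that $\sigma$ vanishes, as a section of $\cE(a)|_{\Lambda_x}$, at a point with $y_0=1$ and $y=\xi$. On the affine line $y_0=1$, the quotient $\sigma/(y-\xi)$ is then a non-zero section of $\cE$ in which the coefficient of each $u_i$ has degree less than $m_i$. This is a non-trivial relation among the generators of $\cW$ in $\cV_x$, contradicting admissibility.

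It follows that the top Chern class of $\cE(a)\boxtimes\cO_\PP(1)$ vanishes on $Y$. The variety $Y$ maps birationally onto its image $Y'\subseteq\PP^r\times\PP$. If $h$ and $\zeta$ are the hyperplane classes of the two factors, we obtain
\begin{equation}\label{chern}
\sum_jc_{\rho-j}(\cE(a))\,h^{\rho-j}\zeta^j\cdot[Y']=0.
\end{equation}
The general fiber of $Y'\to\PP$ has dimension $D\geq r-\kappa\geq\rho$, and $h^D\zeta^{\nu-1}\cdot[Y']>0$. Since $\chi(a+z)=\sum_jc_{\rho-j}(\cE(a))z^j$, the multiplicity of $a$ as a root of $\chi$ is the least $j$ with $c_{\rho-j}(\cE(a))\neq0$. If this $j$ were less than $\nu$, multiplying \eqref{chern} by $h^{D-\rho+j}\zeta^{\nu-1-j}$ and using $\zeta^\nu=0$ would give a contradiction. The Claim follows, because $\chi$ is monic of degree $\rho$.

\smallskip
For the final data, the Claim gives $c_1(\cE)=-\sum a_i=c_1(\cL)-\sum m_i$. Hence $\sum m_i=\kappa$, and $\cW=\cV$. So each $f_i$, as a section of $\cV(a_i)$, is a combination of the $y^ju_l$ with $j<m_l$, with coefficients in $k[y_1,\ldots,y_r]$. Subtracting this combination from $f_i$ gives a global section $\sigma_i$ of $\cE(a_i)$. The determinant of $\sigma_1,\ldots,\sigma_\rho$ in the basis $u_1,\ldots,u_\rho$ is monic in $y$ of degree $\kappa$. Therefore $\bigoplus\cO(-a_i)\to\cE$ is injective. The two bundles have the same rank and first Chern class, so this map is an isomorphism.
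\end{proof}

\begin{proposition}\label{consecutive}
Let $M$ be sequentially $(S_2)$, and assume that $N=M/\delta_r(M)$ has depth at most $r$. If $\dim K^i(N)\leq s$ for all $i\leq r$, then
\[
\gamma_r(M)+g_{r+1}(M)\geq r+1-s.
\]
\end{proposition}
\begin{proof}
We may take $s$ as small as possible, so that $0\leq s\leq r-2$ by Remark \ref{quotient}. Consider the sequence $0\to L_{r+1}\to E_{r+1}\to E_r\to0$ of Lemma \ref{rank}, and extend scalars to the algebraic closure of $k$. The module $E_{r+1}$ is reflexive, it is not free, and its non-free locus has dimension $s$. So its sheaf $\mathcal F$ on $\PP^r$ is reflexive, does not split, and is locally free outside a set of dimension less than $s$. Moreover, $\mathcal F$ has rank $g_{r+1}(M)$, and $c_1(\mathcal F)-c_1(\widetilde{L_{r+1}})=\e_r(E_r)=\gamma_r(M)$.

On a projective space of dimension at least three, the restriction of a non-split reflexive sheaf to a general hyperplane is again reflexive and non-split. This is Horrocks' criterion, as extended by Abe and Yoshinaga \cite{AY}. Hence $\mathcal F$ restricts to a non-split vector bundle on a general $\PP^{r-s}$, and the map $\widetilde{L_{r+1}}\to\mathcal F$ stays injective there. Now apply Theorem \ref{splitting} to the dual of the restricted map.
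\end{proof}

Theorem \ref{gCM} is the case $s=0$ and $\ell=t$ of our last result.

\begin{theorem}\label{small locus}
Let $2\leq\ell\leq t<d\leq n$ and $s\geq0$, and put
\[
\Sigma=1+\sum_{r=t}^{d-2}\max\{\ell,r-s\}.
\]
If $M$ is an $(S_\ell)$ module of dimension $d$ and depth $t$ with $\dim K^i(M)\leq s$ for all $i<d$, then $\gamma(M)\geq(\Sigma+d-t)/2$. There is such a module with $\gamma(M)=\Sigma$. If $k$ is algebraically closed of characteristic zero and $n\geq d+2$, it can be taken to be $S/I$ with $I$ prime.
\end{theorem}
\begin{proof}
Write $\gamma_r=\gamma_r(M)$. Since $M$ is unmixed, $g_r(M)=\gamma_r$ for $r<d$. For $t\leq r\leq d-2$, the Main theorem and Proposition \ref{consecutive} give $\gamma_r+\gamma_{r+1}\geq1+\max\{\ell,r-s\}$. Thus
\[
2\gamma(M)=\gamma_t+\gamma_{d-1}+\sum_{r=t}^{d-2}(\gamma_r+\gamma_{r+1})\geq2+(d-1-t)+(\Sigma-1)=\Sigma+d-t.
\]
For the examples, apply Proposition \ref{construction} with $w_t=1$ and $w_{r+1}=c_r=\max\{\ell,r-s\}$, and then Proposition \ref{primes}.
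\end{proof}

\begin{remark}\label{open}
We do not know the exact minimum of $\gamma(M)$ in Theorem \ref{gCM}. Let $k$ be algebraically closed and $3\leq r<n$. Then the least value of $\gamma_r(M)$, among generalized Cohen-Macaulay modules with $2\leq\depth(M)<r<\dim(M)$, equals the least rank of a non-split vector bundle on $\PP^{r-1}$. Determining this rank is a well-known open problem \cite{Hartshorne}.

Indeed, for such an $M$ the module $E_r$ of Lemma \ref{rank} defines a non-split bundle of rank $\gamma_r(M)$. Conversely, let $T$ be the $A_r$-module of twisted global sections of a non-split bundle, and let $y_{r+1}$ act on it as zero. A set of generators of $\Ext^1_{A_{r+1}}(T,A_{r+1})$ defines an extension $M$ of $T$ by a free $A_{r+1}$-module, with $K^r(M)=0$ and $K^i(M)\cong K^i(T)$ for $i<r$. So $M$ is generalized Cohen-Macaulay of dimension $r+1$, with $2\leq\depth(M)<r$. Lifting a Rees decomposition of $T$, we get $\gamma_r(M)\leq\rank(T)$ from Lemma \ref{minimal}.
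\end{remark}

\end{document}
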